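\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[T1]{fontenc}
\usepackage{tikz-cd}
\usepackage[letterpaper, textheight=22cm, textwidth=14.4cm, centering]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{alphThm}{Theorem}
\renewcommand{\thealphThm}{\Alph{alphThm}}
\theoremstyle{definition}
\newtheorem{introdefn}{Definition}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{nota}[thm]{Notation}
\newtheorem{recollect}[thm]{Recollections}
\newtheorem{obs}[thm]{Observation}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\spc}{\mathcal{S}}
\newcommand{\spectra}{\mathrm{Sp}}
\newcommand{\susp}{\Sigma^\infty_+}
\newcommand{\isov}{\mathrm{Isov}_G}
\newcommand{\isovst}{\mathrm{Isov}^{\mathrm{st}}_G}
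\DeclareMathOperator{\mapsp}{map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}

\title{Isovariant Structures on Semifree Poincar\'e Spaces via Euler Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55P91, 57P10, 57R40, 57S17}

\begin{document}

\begin{abstract}
We give a short proof, with the same connectivity range, of the theorem of Kirstein and Kremer on the space of isovariant structures on a semifree $G$-Poincar\'e space. Stably, an isovariant structure is a lift of the collapse map of the fixed points to an Euler class. Such lifts form a highly connected space because a Tate construction vanishes. One elementary desuspension argument then produces both the normal fibration and the complement. The proof uses neither the periodicity of $G$ nor an embedding theorem.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

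Let a finite group $G$ act smoothly on a closed manifold, freely away from the fixed set. A tubular neighbourhood of the fixed set cuts the manifold into a disc bundle and a free $G$-manifold with boundary, and surgery can be applied to these pieces one at a time. It is therefore useful to know when the equivariant homotopy type determines such a decomposition. For manifolds, this is the subject of a theorem of Browder and Straus, see \cite{Sch06}. Kirstein and Kremer \cite{KK25} studied the question for the $G$-Poincar\'e spaces of \cite{HKK24}, and their answer has since been applied to the Nielsen realisation problem \cite{Kre26a}. The purpose of this article is to give a simpler proof of their theorem.

\begin{alphThm}[{\cite[Theorem A]{KK25}}]\label{thm:A}
Let $G$ be a periodic finite group, $X$ a semifree $G$-Poincar\'e space and $k \geq -1$. Suppose that the inequalities
\begin{equation}\label{eq:gap}
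\dim X^G + 3 \leq \dim X^e \qquad \text{and} \qquad k \leq \dim X^e - 2 \dim X^G - 3
\end{equation}
hold at every point of $X^G$. Then the space $\isov(X)$ of isovariant structures on $X$ is $k$-connected.
\end{alphThm}

Here $X$ is \textit{semifree} if $X^G \simeq X^H$ for all subgroups $H \neq e$, and $G$-Poincar\'e spaces are compact by convention. The dimension of a Poincar\'e space may vary from one component to another. The structures in question are defined as follows.

\begin{introdefn}[{\cite[Definition 1.1]{KK25}}]\label{def:isov}
An \textit{isovariant structure} on a compact semifree $G$-space $X$ is a pushout of compact $G$-spaces
\begin{equation}\label{eq:square}
\begin{tikzcd}
\partial C \ar[r] \ar[d, "p"'] & C \ar[d] \\
X^G \ar[r] & X
\end{tikzcd}
\end{equation}
in which $\partial C$ and $C$ are free, the fibre of $p$ over each point of $X^G$ is a compact $G$-space whose underlying space is a sphere, and $(C^e, \partial C^e)$ is a Poincar\'e pair. The space of all such squares, with the inclusion of the fixed points as prescribed bottom row, is $\isov(X)$.
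\end{introdefn}

Our argument needs very little from equivariant Poincar\'e duality, and it proves the following more general statement. We write $w_Y \colon \pi_1 Y \to \{\pm 1\}$ for the orientation character of a Poincar\'e space $Y$.

\begin{alphThm}\label{thm:B}
Let $G$ be any finite group and $X$ a compact semifree $G$-space such that $X^e$ and $X^G$ are Poincar\'e spaces and
\begin{equation}\label{eq:orientation}
w_{X^e}(\gamma) \equiv w_{X^G}(\gamma) \pmod{|G|} \qquad \text{for every loop $\gamma$ in $X^G$.}
\end{equation}
If $k \geq -1$ satisfies \eqref{eq:gap} at every point of $X^G$, then $\isov(X)$ is $k$-connected.
\end{alphThm}

Semifree $G$-Poincar\'e spaces satisfy these hypotheses by Lemma \ref{lem:orientation}, so Theorem \ref{thm:B} implies Theorem \ref{thm:A}.

\subsection*{Relation to earlier work}

The argument in \cite{KK25} destabilises the stable normal bundle of $X^G$ by means of a purpose-built category of semifree $G$-spectra, an equivariant Freudenthal theorem, and classification results of Swan \cite{Swa60} and Krause \cite{Kra20}. It then obtains a nonequivariant complement from Klein's embedding theorem \cite{Kle02} and makes it equivariant cell by cell. Higher homotopy groups are reached through isovariant structures on pairs. None of these tools is used below. We do keep from \cite{KK25} the stable normal bundle and the plan of destabilising it.

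Several other ideas are borrowed. Building a complement stably and then desuspending it fibrewise is Klein's method \cite{Kle99, Kle07}. Proposition \ref{prop:destab} is a form of his truncation and desuspension results, which we prove from scratch with an Eilenberg swindle as in \cite{Swa60, Wal65}. A similar lifting argument is used for configuration spaces in \cite{Idr26}. Lifts of the collapse map to an Euler class appear for the diagonal of a manifold in \cite{NaS24}. Finally, Hilman, Kirstein and Kremer \cite[Theorem B]{HKK26} and Kremer \cite[Theorem 1.1]{Kre26b} characterise equivariant Poincar\'e duality by nilpotence of the cofibre of an adjunction unit. Lemma \ref{lem:key} is a weak form of this property, which we derive directly from \eqref{eq:orientation}. What we add is the observation that this property controls the whole space of equivariant Euler classes. As a result, the normal fibration and the complement can be constructed together, and equivariantly from the start.

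\subsection*{Proof strategy and organisation of the article}

Let $d$ and $f$ be the dimensions of $X^e$ and $X^G$. Taking fibrewise suspension spectra in \eqref{eq:square} gives a map $\isov(X) \to \isovst(X)$ to a space of \textit{stable} isovariant structures. We estimate its target and its fibres.

By Poincar\'e duality, the inclusion $i$ of the fixed points has a canonical stable normal bundle $\nu$ and collapse map $\tau \colon \sphere \to i_!\nu$. A stable isovariant structure amounts to an equivariant lift of $i^*\tau$ along the unit $\nu \to i^*i_!\nu$, which we think of as an Euler class of $\nu$. Without a group action, such lifts would form a $(d-2f-2)$-connected space for dimension reasons. Homotopy fixed points could destroy this estimate, but they agree with homotopy orbits because the relevant Tate construction vanishes. This is \S\ref{sec:stable}. In \S\ref{sec:destab} we use the Freudenthal and Hurewicz theorems to show that the fibres are $(d-2f-3)$-connected. All the results we quote, apart from textbook homotopy theory, are stated in \S\ref{sec:setup}.

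\subsection*{Notations and conventions}

We work with $\infty$-categories. The categories of spaces and spectra are $\spc$ and $\spectra$, and $G$-spaces are presheaves on the orbit category. A compact space is a finitely dominated one. A space is $(-1)$-connected if it is nonempty, and a map is $m$-connected if its fibres are $(m-1)$-connected. A spectrum is $m$-connective if its homotopy groups vanish below degree $m$. Abelian groups are regarded as Eilenberg--MacLane spectra.

We identify local systems of spaces $\spc^Y$ with spaces over $Y$. The stalk of a local system $M$ at $y$ is $M_y$, and connectivity refers to stalks. For a map $u$ we have adjunctions $u_! \dashv u^* \dashv u_*$. Homology and cohomology are written $Y_!, Y_* \colon \spectra^Y \to \spectra$, and $(Y,Y')_!$, $(Y,Y')_*$ in the relative case. The functor $\susp \colon \spc^Y \to \spectra^Y$ is applied stalkwise and commutes with $u_!$. Every $\susp U$ has an augmentation to the constant system $\sphere_Y$.

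\section{The setup}\label{sec:setup}

\subsection{Poincar\'e pairs}

\begin{recollect}[Fundamental classes]\label{rec:pd}
Let $(Y,\partial Y)$ be a pair of compact spaces and let $L \in \spectra^Y$ be invertible. A class $\sigma \in \pi_0 (Y,\partial Y)_! L$ is a \textit{fundamental class} if the cap products
\[ Y_* M \to (Y,\partial Y)_!(L \otimes M) \qquad \text{and} \qquad \partial Y_* M' \to \Sigma\, \partial Y_!(L \otimes M') \]
with $\sigma$ and $\partial\sigma$ are equivalences for all $M \in \spectra^Y$ and $M' \in \spectra^{\partial Y}$. The pair is \textit{Poincar\'e} if such a class exists. This agrees with the definitions in \cite{Wal67} and \cite{KK25}, see \cite[Theorem C]{BHKK25}. We use three standard facts.
\begin{enumerate}
\item For a Poincar\'e space $Y$, the datum $(L,\sigma)$ is unique up to contractible choice \cite{Kle01, BHKK25}. We denote it by $(D_Y,[Y])$. The stalks of $D_Y$ are spheres of dimension $-\dim Y$, on which loops act with degree $w_Y$. In particular, $Y_* \simeq Y_!(D_Y \otimes -)$ lowers connectivity by at most $\dim Y$.
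\item It suffices to test the cap products on local systems of abelian groups, since both sides preserve colimits and lower connectivity by a bounded amount.
\item Let $\partial Y \to Y$ be a spherical fibration over a Poincar\'e space, and put $N = \cofib(\susp \partial Y \to \sphere_Y)$. Then $(Y,\partial Y)$ is a Poincar\'e pair \cite[Theorem E]{BHKK25}. By (1), a class in $(Y,\partial Y)_! L \simeq Y_!(N \otimes L)$ is then fundamental for the pair if and only if it is fundamental for $Y$.
\end{enumerate}
\end{recollect}

The next lemma is Wall's sum theorem \cite[Theorem 2.1]{Wal67}, in the form we need.

\begin{lem}\label{lem:sum}
Let $Y = Y_1 \cup_{Y_0} Y_2$ be a pushout of compact spaces with $Y$ Poincar\'e, and let $\sigma_j \in \pi_0 (Y_j,Y_0)_! D_Y$ be the image of $[Y]$ for $j=1,2$.
\begin{enumerate}
\item If both $(Y_j,Y_0)$ are Poincar\'e pairs, then both $\sigma_j$ are fundamental classes.
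\item If $\sigma_1$ is a fundamental class and $Y_0 \to Y_1$ is $2$-connected, then $\sigma_2$ is a fundamental class.
\end{enumerate}
\end{lem}

\begin{proof}
Capping with a class in $Y_!L$ and with its images gives a map of fibre sequences
\[
\begin{tikzcd}[row sep=small]
(Y_1,Y_0)_* M \ar[r] \ar[d] & Y_* M \ar[r] \ar[d] & (Y_2)_* M \ar[d] \\
(Y_1)_!(L \otimes M) \ar[r] & Y_!(L \otimes M) \ar[r] & (Y_2,Y_0)_!(L \otimes M).
\end{tikzcd}
\]
By the five lemma, the left map is an equivalence if the image on $(Y_1,Y_0)$ is fundamental. In case (1), choose fundamental classes for the two pairs. By uniqueness on $Y_0$ they glue to a class on $Y$. This class is fundamental by the diagram, so it is $[Y]$. In case (2), the class $\partial\sigma_2 = -\partial\sigma_1$ is fundamental, and the right map is an equivalence for all $M \in \spectra^Y$. Since $Y_2 \to Y$ is $2$-connected, this covers all local systems of abelian groups on $Y_2$.
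\end{proof}

\begin{thm}[Wall, \cite{Wal65, Wal66}]\label{thm:finiteness}
A connected space with finitely presented fundamental group $\Gamma$ is compact if and only if the chains on its universal cover form a perfect complex of $\bbZ[\Gamma]$-modules.
\end{thm}

\subsection{Equivariant Poincar\'e duality}

We need the following property of a $G$-Poincar\'e space $X$ \cite[Theorem 4.2.9 and Proposition 4.3.1]{HKK24}. Each $X^H$ is a Poincar\'e space, and the equivariant dualising system restricts to a local system $D$ of invertible genuine $G$-spectra on $X^G$ with geometric fixed points $\Phi^H D \simeq D_{X^H}|_{X^G}$ for all $H \leq G$. The following lemma is the only place where genuine $G$-spectra occur.

\begin{lem}\label{lem:orientation}
A semifree $G$-Poincar\'e space satisfies \eqref{eq:orientation}.
\end{lem}

\begin{proof}
A loop $\gamma$ at $x \in X^G$ acts on the invertible $G$-spectrum $D_x$ by an element $u \in \pi_0^G \sphere$. This ring is the Burnside ring of $G$, and the degree of $\Phi^H u$ is the number $|u^H|$ of $H$-fixed points of the virtual $G$-set $u$ \cite[\S 8.5]{tD79}. Hence $|u^e| = w_{X^e}(\gamma)$, and $|u^H| = w_{X^G}(\gamma)$ for $H \neq e$ by semifreeness. Burnside's orbit counting formula shows that $|G|$ divides
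\[ \sum_{g \in G} |u^{\langle g \rangle}| = w_{X^e}(\gamma) + (|G|-1)\, w_{X^G}(\gamma). \qedhere \]
\end{proof}

\subsection{Isovariant structures as local systems}

From now on, $X$ and $k$ satisfy the hypotheses of Theorem \ref{thm:B}. The space $\isov(X)$ is a product indexed by the $G$-orbits of components of $X^e$. An orbit without fixed points contributes a contractible factor, as $\partial C$ must be empty over it. We may therefore assume that $X^e$ is connected and $X^G$ is nonempty.

\begin{nota}
Put $n = |G|$, $F = X^G$ and $d = \dim X^e$. Let $f$ be the largest dimension of a component of $F$, and let $c = d-f$. Then \eqref{eq:gap} says that $c \geq 3$ and $-1 \leq k \leq d-2f-3$.

We write
\[ i \colon A = F \times BG \longrightarrow B = X^e_{hG} \]
for the induced map on homotopy orbits, and $\epsilon \colon i_!\sphere_A \to \sphere_B$ for the counit. Local systems on $A$ and $B$ are equivariant local systems on $F$ and $X^e$. Their homology and cohomology thus define functors $F_!$, $F_*$, $X_!$, $X_*$ with values in $\spectra^{BG}$. A point $x \in F$ gives maps from $BG$ to $A$ and to $B$, also called $x$, and we regard stalks at $x$ as objects with $G$-action.
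\end{nota}

\begin{obs}\label{obs:cells}
The pair $(X,F)$ is a retract of a pair with finitely many relative cells, all of them free. Indeed, $X$ is a retract of a finite $G$-CW complex. Passing to the subspace of points with nontrivial isotropy is functorial, and for $X$ it yields $F$.
\end{obs}

\begin{obs}\label{obs:borel}
Free $G$-spaces form a full subcategory of $G$-spaces equivalent to $\spc^{BG}$, and a free $G$-space is compact if and only if its homotopy orbit space is. A commutative square \eqref{eq:square} with free top row is therefore the same as a triple
\[ \partial C \in \spc^A, \qquad C \in \spc^B, \qquad i_! \partial C \to C. \]
We call such a triple a \textit{square}. The total spaces of these local systems are $\partial C_{hG}$ and $C_{hG}$, and their stalks are the fibres of $\partial C^e \to F$ and $C^e \to X^e$. Since $X$ is semifree, \eqref{eq:square} is automatically a pushout on $H$-fixed points for $H \neq e$. So it is a pushout of $G$-spaces if and only if it is a pushout in $\spc^B$.
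\end{obs}

\section{Stable isovariant structures}\label{sec:stable}

In this section we solve the stable version of the problem. The group enters only through the vanishing of Tate constructions, so we begin with these.

\subsection{Tate acyclic spectra}

\begin{defn}
A bounded below object $Y \in \spectra^{BG}$ is \textit{Tate acyclic} if $(Y \otimes Z)^{tG} \simeq 0$ for all bounded below $Z \in \spectra^{BG}$.
\end{defn}

Tate acyclic spectra are closed under fibres, cofibres, retracts and tensoring with bounded below objects. They include $G_+ \otimes Y$ for $Y$ bounded below.

\begin{lem}\label{lem:tate}
Let $Y \in \spectra^{BG}$ and $M \in \spectra^B$ be bounded below.
\begin{enumerate}
\item If $Y$ is Tate acyclic and $m$-connective, then $Y^{hG}$ is $m$-connective.
\item If $Y \otimes \bbZ/n$ is Tate acyclic, then so is $Y$.
\item The spectra $(X,F)_! M$ and $(X,F)_* M$ are Tate acyclic.
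\end{enumerate}
\end{lem}

\begin{proof}
Part (1) holds because $Y^{hG} \simeq Y_{hG}$. Part (3) follows from Observation \ref{obs:cells}, as each free cell contributes a shift of $G_+ \otimes M_y$ for some $y$.

For (2), let $Z$ be bounded below. The maps $Y \otimes Z \to Y \otimes \tau_{\leq j} Z$ become arbitrarily highly connected. So homotopy orbits, and hence the Tate construction, commute with the limit of this tower, as in \cite[Lemma I.2.6]{NiS18}. We may thus assume that $Z$ is a $\bbZ[G]$-module. Then $(Y \otimes Z)^{tG}$ is a module over $\bbZ^{tG}$, so $n$ annihilates its homotopy groups. On the other hand, the cofibre $Z'$ of $n \colon Z \to Z$ is a $\bbZ/n$-module spectrum with $G$-action, and so is a retract of $\bbZ/n \otimes Z'$. Hence $(Y \otimes Z')^{tG} \simeq 0$, which means that $n$ acts invertibly on $(Y \otimes Z)^{tG}$. This spectrum therefore vanishes.
\end{proof}

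\subsection{The stable normal bundle}

By Recollections \ref{rec:pd}(1), the dualising systems and fundamental classes of $X^e$ and $F$ are canonically equivariant. We obtain $D_X \in \spectra^B$ and $D_F \in \spectra^A$, and the Poincar\'e duality equivalences hold in $\spectra^{BG}$.

\begin{cons}\label{cons:collapse}
The \textit{stable normal bundle} is $\nu = D_F \otimes i^* D_X^{-1} \in \spectra^A$. Its stalk at $x \in F$ is a sphere of dimension $c_x = d - \dim_x F \geq c$. For $N \in \spectra^A$, Poincar\'e duality and the projection formula give natural equivalences
\[ X_* i_! N \simeq X_!(D_X \otimes i_! N) \simeq F_!(i^* D_X \otimes N) \simeq F_*(\nu^{-1} \otimes N). \]
On homotopy fixed points they yield
\[ \mapsp_B(\sphere_B, i_! N) \simeq \mapsp_A(\nu, N), \qquad t \mapsto \hat t. \]
By construction, $t$ and $\hat t$ are related by $t_*[X] = \hat t_*[F]$ in $F_!(i^*D_X \otimes N)$. We call $t$ \textit{universal} if $\hat t$ is an equivalence. The pairs $(N,t)$ with $t$ universal form a contractible space. It contains $(\nu,\tau)$, where the \textit{collapse map} $\tau \colon \sphere_B \to i_!\nu$ corresponds to the identity of $\nu$.
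\end{cons}

\begin{lem}\label{lem:key}
For every $x \in F$, the cofibres of $\tau \colon \sphere_B \to i_!\nu$ and of the unit $\eta \colon \nu \to i^*i_!\nu$ have Tate acyclic stalks at $x$.
\end{lem}

\begin{proof}
We have $\tau_*[X] = [F]$. By naturality of cap products, Poincar\'e duality therefore identifies the restriction $X_* M \to F_* i^* M$ with $X_!(D_X \otimes \tau \otimes M)$ for every $M \in \spectra^B$. For $M = x_! x^* D_X^{-1}$ the latter map is $\tau_x$, by the projection formula. So $\fib(\tau_x) \simeq (X,F)_* M$, which is Tate acyclic by Lemma \ref{lem:tate}(3).

For the unit, put $Q(N) = \cofib(N \to i^*i_!N)_x$. The functor $Q \colon \spectra^A \to \spectra^{BG}$ is exact, preserves connectivity and commutes with tensoring by objects of $\spectra^{BG}$. The unit of $\sphere_A = i^*\sphere_B$ is a section of $i^*\epsilon$, so
\[ \Sigma Q(\sphere_A) \simeq \cofib(\epsilon)_x \simeq (X,F)_!\, x_! \sphere. \]
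Thus $Q(\sphere_A)$ is Tate acyclic by Lemma \ref{lem:tate}(3). So are its summands $Q(\sphere_j)$, where $\sphere_j$ is the summand of $\sphere_A$ supported on a component $F_j \times BG$ of $A$.

We pass from $\sphere_A$ to $\nu$ by a Thom isomorphism. On $F_j \times BG$, the system $\nu \otimes \bbZ/n$ is a shift of a local system of abelian groups, and $\pi_1 F_j$ acts trivially on it by \eqref{eq:orientation}. It is therefore pulled back from a bounded below object $L_j \in \spectra^{BG}$. Hence
\[ Q(\nu) \otimes \bbZ/n \simeq \bigoplus\nolimits_j Q(\sphere_j) \otimes L_j \]
is a finite sum of Tate acyclic spectra. Now apply Lemma \ref{lem:tate}(2).
\end{proof}

\subsection{Euler classes}

\begin{defn}
A \textit{stable square} consists of a map $\partial E \to \sphere_A$ in $\spectra^A$ together with a completion of the resulting left column to a commutative square
\[
\begin{tikzcd}
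i_! \partial E \ar[r] \ar[d] & E \ar[d] \\
i_! \sphere_A \ar[r, "\epsilon"] & \sphere_B
\end{tikzcd}
\]
in $\spectra^B$. Put $N = \cofib(\partial E \to \sphere_A)$. The stable square is a \textit{stable isovariant structure} if it is a pushout and the resulting map $t \colon \sphere_B \to \cofib(E \to \sphere_B) \simeq i_! N$ is universal. We write $\isovst(X)$ for the space of stable isovariant structures.
\end{defn}

Applying $\susp$ to a square gives a stable square, its \textit{stabilisation}.

\begin{lem}\label{lem:recognition}
Consider a square which is a pushout, such that $C^e$ and $\partial C^e$ are compact and the stalks of $\partial C$ are spheres. If $(C^e,\partial C^e)$ is a Poincar\'e pair, then the stabilisation is a stable isovariant structure. The converse holds if the spheres are simply connected.
\end{lem}

\begin{proof}
The stabilisation is a pushout, and whether $\hat t$ is an equivalence does not depend on the $G$-action. The image of $[X]$ in $(F,\partial C^e)_!\, i^*D_X \simeq F_!(i^*D_X \otimes N)$ is $t_*[X] = \hat t_*[F]$. This is a fundamental class of $F$ exactly when $\hat t$ is an equivalence. By Recollections \ref{rec:pd}(3), the pair $(F,\partial C^e)$ is Poincar\'e, and $t$ is universal if and only if the image of $[X]$ is a fundamental class of this pair. The two claims now follow from the two parts of Lemma \ref{lem:sum}.
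\end{proof}

\begin{prop}\label{prop:stable}
The space $\isovst(X)$ is equivalent to the space of lifts
\[
\begin{tikzcd}
& \nu \ar[d, "\eta"] \\
\sphere_A \ar[ur, dashed, "a"] \ar[r, "i^*\tau"'] & i^*i_!\nu
\end{tikzcd}
\]
in $\spectra^A$, where $a$ corresponds to a structure with $\partial E = \fib(a)$ and $E = \fib(\tau)$. This space is $(d-2f-2)$-connected.
\end{prop}

\begin{proof}
Take vertical cofibres. A stable square which is a pushout becomes a pair of maps $a \colon \sphere_A \to N$ and $t \colon \sphere_B \to i_!N$ with a homotopy $i_! a \simeq t \circ \epsilon$. By adjunction, this is a homotopy $\eta \circ a \simeq i^* t$. The universal pairs $(N,t)$ form a contractible space, which proves the first claim.

A lift is the same as a nullhomotopy of the composite $\sphere_A \to i^*i_!\nu \to \cofib(\eta)$. The stalks $\cofib(\eta)_x$ are $c$-connective because $\nu$ is, and they are Tate acyclic by Lemma \ref{lem:key}. So the spectra $\cofib(\eta)_x^{hG}$ are $c$-connective. Their limit over $F$ is $\mapsp_A(\sphere_A, \cofib(\eta))$, which is therefore $(c-f)$-connective. As $c-f = d-2f \geq 2$, the space of nullhomotopies is nonempty and $(d-2f-2)$-connected.
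\end{proof}

To destabilise, we need dimension bounds, although $A$ and $B$ are infinite-dimensional. We say that $P \in \spectra^T$ has \textit{dimension at most $d$} if $\mapsp_T(P,M)$ is $(-d)$-connective for every $0$-connective $M \in \spectra^T$.

\begin{lem}\label{lem:dimension}
Every stable isovariant structure has the following properties.
\begin{enumerate}
\item The cofibres of $\partial E \to \sphere_A$ and $E \to \sphere_B$ are $c$-connective.
\item Both $\partial E \in \spectra^A$ and $\cofib(i_!\partial E \to E) \in \spectra^B$ have dimension at most $d$.
\item For each $x \in F$, the complex of $\bbZ[G]$-modules $\partial E_x \otimes \bbZ$ is perfect.
\end{enumerate}
\end{lem}

\begin{proof}
The cofibres in (1) are $\nu$ and $i_!\nu$, which are $c$-connective.

We have $\eta_x \circ a_x \simeq \tau_x$, so $\partial E_x = \fib(a_x)$ is Tate acyclic by Lemma \ref{lem:key}. Its dual
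\[ \partial E_x^\vee \simeq \cofib(\nu_x^{-1} \to \sphere) \simeq \Sigma \nu_x^{-1} \otimes \partial E_x \]
is thus Tate acyclic and $(1-c_x)$-connective. By Lemma \ref{lem:tate}(1), the spectrum
\[ \mapsp_{BG}(\partial E_x, Z) \simeq (\partial E_x^\vee \otimes Z)^{hG} \]
is $(1-c_x)$-connective for every $0$-connective $Z \in \spectra^{BG}$. Taking $Z$ discrete shows that $\partial E_x \otimes \bbZ$ has finite projective dimension. Its total homology is finitely generated and $\bbZ[G]$ is noetherian, so (3) follows.

For $0$-connective $M \in \spectra^A$, the spectrum $\mapsp_A(\partial E, M)$ is the limit over $F$ of the spectra $\mapsp_{BG}(\partial E_x, M_x)$. It is $(1-d)$-connective because $c_x + \dim_x F = d$. Finally, $\cofib(i_!\partial E \to E) \simeq \cofib(\epsilon)$, and for $0$-connective $M \in \spectra^B$ we have
\[ \mapsp_B(\cofib(\epsilon), M) \simeq ((X,F)_* M)^{hG}. \]
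The spectrum $(X,F)_*M = \fib(X_*M \to F_*i^*M)$ is $(-d)$-connective since $f < d$. Parts (1) and (3) of Lemma \ref{lem:tate} complete the proof of (2).
\end{proof}

\section{Destabilisations}\label{sec:destab}

\subsection{Destabilising local systems}

This subsection involves no group action. Let $T$ be a space, let $W \in \spc^T$, and let $\susp W \to E \to \sphere_T$ be a factorisation of the augmentation.

\begin{defn}
A \textit{destabilisation of $E$ relative to $W$} is a map $W \to U$ in $\spc^T$, where $U$ has simply connected stalks, together with an equivalence $\susp U \simeq E$ under $\susp W$ and over $\sphere_T$.
\end{defn}

\begin{prop}\label{prop:destab}
Let $c$ and $d$ be integers with $3 \leq d \leq 2c-2$. Suppose that $\cofib(E \to \sphere_T)$ is $c$-connective and that $\cofib(\susp W \to E)$ has dimension at most $d$. Then the space of destabilisations of $E$ relative to $W$ is $(2c-d-3)$-connected.
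\end{prop}

\begin{proof}
Note that $c \geq 3$. We may assume that $T$ is connected, with a base point $b$. The functor $\susp \colon \spc^T \to (\spectra^T)_{/\sphere_T}$ has a right adjoint. It sends $E$ to the local system $R$ given by the fibre of $\Omega^\infty E \to \Omega^\infty \sphere_T$ over $1$. A destabilisation is thus a factorisation $W \to U \to R$ such that $U$ has simply connected stalks and $\susp U \to E$ is an equivalence.

The spectrum $K = \fib(E_b \to \sphere)$ is $(c-1)$-connective, so $R_b$ is nonempty. A point of $R_b$ gives a splitting $E_b \simeq \sphere \oplus K$ and identifies $R_b$ with the $(c-2)$-connected space $\Omega^\infty K$. By Freudenthal's theorem, $V \to \Omega^\infty\Sigma^\infty V$ is $(2c-3)$-connected for any $(c-2)$-connected pointed space $V$. This has two consequences.
\begin{enumerate}
\item[(a)] The cofibre of the counit $\susp R \to E$ is $(2c-1)$-connective. Indeed, its stalk is the cofibre of $\Sigma^\infty\Omega^\infty K \to K$. After applying $\Omega^\infty$, this map has the Freudenthal map of $\Omega^\infty K$ as a section.
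\item[(b)] For any destabilisation $U$, the map $U \to R$ is $(2c-3)$-connected. Indeed, $U_b$ is $(c-2)$-connected by the Hurewicz theorem, and $U_b \to R_b$ is its Freudenthal map.
\end{enumerate}

\textit{1. Existence:}
Attach cells of dimension at most $d-1$ to the total space of $W$ to obtain a factorisation $W \to U \to R$ in which $U \to R$ is $(d-1)$-connected. As $d \geq 3$, the stalks of $U$ are simply connected. Put $P = \cofib(\susp U \to E)$. A $j$-cell contributes a copy of $b_!\sphere^j$ to $\susp U$, and $b_!\sphere^j$ has dimension at most $j$. So $P$ has dimension at most $d$. By (a) and the inequality $2c-1 > d$, the system $P$ is $d$-connective and the map
\begin{equation}\label{eq:hurewicz}
\pi_d(R_b,U_b) \cong \pi_d \Sigma^\infty(R_b/U_b) \longrightarrow \pi_d P_b
\end{equation}
is surjective. Here the isomorphism is the relative Hurewicz theorem.

Choose a sum $P_0$ of copies of $b_!\sphere^d$ and a map $P_0 \to P$ that is surjective on $\pi_d$. Its cofibre is $(d+1)$-connective, so the map from $P$ to this cofibre is null. Thus $P$ is a retract of $P_0$, and the Eilenberg swindle gives $P \oplus P_0^{\oplus \mathbb{N}} \simeq P_0^{\oplus \mathbb{N}}$. Wedging a $(d-1)$-sphere onto $U$, mapped constantly to $R$, adds a summand $b_!\sphere^d$ to $P$ and keeps $U \to R$ $(d-1)$-connected. We may therefore assume that $P$ is itself a sum of copies of $b_!\sphere^d$.

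Lift the inclusions of these summands along \eqref{eq:hurewicz} and attach the corresponding $d$-cells to $U$. The stalks remain simply connected and the new cofibre is zero, so we have found a destabilisation.

\textit{2. Connectivity:}
Let $U$ and $U'$ be destabilisations. Any map $U \to U'$ under $W$ and over $R$ is stalkwise a homology equivalence of simply connected spaces, and hence an equivalence. So the space of paths from $U$ to $U'$ is the space of lifts in the square of total spaces
\[
\begin{tikzcd}
W \ar[r] \ar[d] & U' \ar[d] \\
U \ar[r] \ar[ur, dashed] & R.
\end{tikzcd}
\]
By (b), the fibres of $U' \to R$ are $(2c-4)$-connected, and in particular simply connected. Every local system $M$ of abelian groups on $U$ is pulled back from $T$, so the dimension hypothesis gives $H^j(U,W;M) = 0$ for $j > d$. By obstruction theory, the space of lifts is $(2c-4-d)$-connected. The space of destabilisations is thus nonempty with $(2c-4-d)$-connected path spaces, as required.
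\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We first show that a square is an isovariant structure if and only if it has the following property.
\begin{enumerate}
\item[($*$)] The stalks of $\partial C$ and $C$ are simply connected, and the stabilisation is a stable isovariant structure.
\end{enumerate}

\textit{1. Isovariant structures satisfy $(*)$:}
The stabilisation is a stable isovariant structure by Lemma \ref{lem:recognition}. In particular $N \simeq \nu$, so $\partial C_x$ is a sphere of dimension $c_x - 1 \geq 2$. Hence $\partial C^e \to F$ is $2$-connected, and so is its cobase change $C^e \to X^e$.

\textit{2. Squares satisfying $(*)$ are isovariant structures:}
The stalk $\partial C_x$ is simply connected and has the homology of $S^{c_x-1}$, so it is a sphere. Let $Z$ be the pushout of $A \leftarrow \partial C_{hG} \to C_{hG}$. Both $C_{hG} \to Z$ and $C_{hG} \to B$ are $2$-connected, so $Z \to B$ has simply connected fibres. These fibres are acyclic because the stabilisation is a pushout. Thus $Z \simeq B$, and the square is a pushout.

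Next we check compactness. The space $(\partial C_x)_{hG}$ has fundamental group $G$ and universal cover $\partial C_x$. It is compact by Lemma \ref{lem:dimension}(3) and Theorem \ref{thm:finiteness}. The space $\partial C_{hG}$ is the colimit of these over the compact space $F$, so it is compact too. The space $C_{hG}$ is connected with fundamental group $\Gamma = \pi_1 B$, which is finitely presented as an extension of $G$ by $\pi_1 X^e$. The chain complex of its universal cover is an extension of the chain complexes of $\partial C_{hG}$ and $(B,A)$ with coefficients in $\bbZ[\Gamma]$. The first of these is perfect by compactness, and the second by Observation \ref{obs:cells}. So $C_{hG}$ is compact by Theorem \ref{thm:finiteness}.

The finite covers $\partial C^e$ and $C^e$ are then compact as well, and Lemma \ref{lem:recognition} shows that they form a Poincar\'e pair.

\textit{3. Counting connectivity:}
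By the first two steps, stabilisation defines a map
\[ \isov(X) \longrightarrow \isovst(X) \]
whose fibre over $(\partial E, E)$ is the space of the following data: a destabilisation $\partial C$ of $\partial E \in \spectra^A$ relative to $\varnothing$, and a destabilisation $C$ of $E \in \spectra^B$ relative to $i_!\partial C$. We have $3 \leq d \leq 2c-2$ since $d \geq 2f+2$. By Lemma \ref{lem:dimension}, Proposition \ref{prop:destab} applies to both choices, and
\[ 2c-d-3 = d-2f-3 \geq k. \]
The fibre therefore maps to a $k$-connected space with $k$-connected fibres, and so is $k$-connected. The base $\isovst(X)$ is $(k+1)$-connected by Proposition \ref{prop:stable}. Hence $\isov(X)$ is $k$-connected.
\end{proof}

\begin{rmk}
In \cite[Definition 2.3.4]{KK25}, the $G$-spaces $\partial C$ and $C$ are only required to have compact underlying spaces. Step 1 uses no more than this, so by Step 2 that definition gives the same space $\isov(X)$ under our hypotheses.
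\end{rmk}

\begin{rmk}
The homotopy $\eta \circ a \simeq i^*\tau$ ties the action on the normal fibration to the action on $X$, and some such link is necessary. Let $\lambda$ be a faithful complex character of $G = C_5$, and take $X = S^{\lambda \oplus \lambda}$ and $\partial C = S^0 \times S(\lambda \oplus \lambda^2)$. Nonequivariantly, $\partial C \to X^G \to X$ can be completed to a pushout by the fold map $\partial C^e \to S^3$. An equivariant refinement of this pushout would give $S^{\lambda \oplus \lambda} \simeq S^{\lambda \oplus \lambda^2}$. This is impossible, because the Euler classes $c_1(\lambda)^2$ and $2c_1(\lambda)^2$ in $H^4(C_5;\bbZ) \cong \bbZ/5$ do not agree up to sign. So \cite[Lemma 4.1.6]{KK25}, which promotes nonequivariant complements to equivariant ones, needs an additional compatibility hypothesis. The proof above does not use that lemma.
\end{rmk}

\begin{thebibliography}{BHKK25}

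\bibitem[BHKK25]{BHKK25} A. Bianchi, K. Hilman, D. Kirstein and C. Kremer, \textit{Poincar\'e duality pairs of $\infty$-categories}, 2025, arXiv:2510.20646.

\bibitem[HKK24]{HKK24} K. Hilman, D. Kirstein and C. Kremer, \textit{Parametrised Poincar\'e duality and equivariant fixed points methods}, 2024, arXiv:2405.17641.

\bibitem[HKK26]{HKK26} K. Hilman, D. Kirstein and C. Kremer, \textit{Equivariant Poincar\'e duality for cyclic groups of prime order and the Nielsen realisation problem}, Trans. Amer. Math. Soc. Ser. B \textbf{13} (2026), 579--607. Numbering as in arXiv:2409.02220.

\bibitem[Idr26]{Idr26} N. Idrissi, \textit{Homotopy invariance of configuration spaces I: Highly connected manifolds}, 2026, arXiv:2612.11876.

\bibitem[KK25]{KK25} D. Kirstein and C. Kremer, \textit{Semifree isovariant Poincar\'e spaces and the gap condition}, arXiv:2510.23318, version of October 2025.

\bibitem[Kle99]{Kle99} J. R. Klein, \textit{Poincar\'e duality embeddings and fiberwise homotopy theory}, Topology \textbf{38} (1999), 597--620.

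\bibitem[Kle01]{Kle01} J. R. Klein, \textit{The dualizing spectrum of a topological group}, Math. Ann. \textbf{319} (2001), 421--456.

\bibitem[Kle02]{Kle02} J. R. Klein, \textit{Poincar\'e duality embeddings and fibrewise homotopy theory. II}, Q. J. Math. \textbf{53} (2002), no.~3.

\bibitem[Kle07]{Kle07} J. R. Klein, \textit{The dualizing spectrum II}, Algebr. Geom. Topol. \textbf{7} (2007), 109--133.

\bibitem[Kra20]{Kra20} A. Krause, \textit{The Picard group in equivariant homotopy theory via stable module categories}, 2020, arXiv:2008.05551.

\bibitem[Kre26a]{Kre26a} C. Kremer, \textit{On the Nielsen realisation problem for cyclic groups of prime order}, 2026, arXiv:2608.30620.

\bibitem[Kre26b]{Kre26b} C. Kremer, \textit{Characterisation of equivariant Poincar\'e duality spaces}, 2026, arXiv:2612.05708.

\bibitem[NaS24]{NaS24} F. Naef and P. Safronov, \textit{Simple homotopy invariance of the loop coproduct}, preprint, 2024.

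\bibitem[NiS18]{NiS18} T. Nikolaus and P. Scholze, \textit{On topological cyclic homology}, Acta Math. \textbf{221} (2018), 203--409.

\bibitem[Sch06]{Sch06} R. Schultz, \textit{Isovariant mappings of degree 1 and the gap hypothesis}, Algebr. Geom. Topol. \textbf{6} (2006), 739--762.

\bibitem[Swa60]{Swa60} R. G. Swan, \textit{Periodic resolutions for finite groups}, Ann. of Math. (2) \textbf{72} (1960), 267--291.

\bibitem[tD79]{tD79} T. tom Dieck, \textit{Transformation groups and representation theory}, Lecture Notes in Mathematics 766, Springer, Berlin, 1979.

\bibitem[Wal65]{Wal65} C. T. C. Wall, \textit{Finiteness conditions for CW-complexes}, Ann. of Math. (2) \textbf{81} (1965), 56--69.

\bibitem[Wal66]{Wal66} C. T. C. Wall, \textit{Finiteness conditions for CW complexes. II}, Proc. Roy. Soc. London Ser. A \textbf{295} (1966), 129--139.

\bibitem[Wal67]{Wal67} C. T. C. Wall, \textit{Poincar\'e complexes. I}, Ann. of Math. (2) \textbf{86} (1967), 213--245.

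\end{thebibliography}

\end{document}
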